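# A short proof of convergence of balanced inverse iteration for the $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobkov and Galimov introduced an inverse iteration that balances the Rayleigh quotients of the positive and negative parts of each iterate. They proved that it is well defined and converges to a higher Dirichlet eigenvalue of the $p$-Laplacian. We give a shorter proof that uses no regularity theory, no theorem on nodal or critical sets, and no minimax description of the second eigenvalue.

## 1. The theorem

Let $1<p<\infty$ and $q=1/(p-1)$, and let $\Omega\subset\mathbb R^D$ be a connected open set of finite measure. Write $\|\cdot\|$ for the $L^p(\Omega)$ norm, and give $X=W_0^{1,p}(\Omega)$ the norm $\|\nabla\cdot\|$. Put $v^\pm=\max(\pm v,0)$, $\tilde v=v/\|v\|$, and
$$R[v]=\frac{\|\nabla v\|^p}{\|v\|^p},\qquad R[0]=\infty,\qquad R^\pm[v]=R[v^\pm].$$
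Call $v\in X$ *balanced* if $R^+[v]=R^-[v]<\infty$. Balanced functions change sign.

For $f\in L^p$, let $Tf$ be the solution $v\in X$ of $-\Delta_pv=|f|^{p-2}f$, that is,
$$\int|\nabla v|^{p-2}\nabla v\cdot\nabla\psi=\int|f|^{p-2}f\,\psi\qquad\text{for all }\psi\in X.\tag{1}$$
A nonzero $f\in X$ is an eigenfunction with eigenvalue $\lambda$ exactly when $Tf=\lambda^{-q}f$, and then $\lambda=R[f]$. An eigenvalue is *higher* if it exceeds $\lambda_1=\inf R>0$. The least higher eigenvalue is denoted by $\lambda_2$.

**The iteration** (Algorithm A of [BG]). Fix a continuous nonincreasing $\beta:[0,1]\to[0,1]$ with $\beta(0)=1$ and $\beta(1)=0$. It has a unique fixed point $\alpha^*\in(0,1)$. Given a sign-changing $u_k$, put
$$s_k(\alpha)=\alpha^q(\tilde u_k)^+-\beta(\alpha)^q(\tilde u_k)^- .$$
Choose any $\alpha_k\in(0,1)$ for which $Ts_k(\alpha_k)$ is balanced, and set
$$f_k=s_k(\alpha_k),\qquad u_{k+1}=Tf_k .$$

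**Theorem.** *Let $u_0\in L^p(\Omega)$ change sign and be nonzero a.e. Then a suitable $\alpha_k$ exists at every step, whatever the earlier choices were. For $k\ge1$,*
$$R[u_k]=R^\pm[u_k],\qquad \lambda_2\le R[u_{k+1}]\le R[u_k].$$
*Let $\mathcal U$ be the set of strong limit points of $(u_k)$ in $X$. Then:*

* **(I)** *$R[u_k]$ decreases to a higher eigenvalue $R^*$.*
* **(II)** *$\mathcal U$ is nonempty and consists of sign-changing eigenfunctions with eigenvalue $R^*$.*
* **(III)** *Every subsequence of $(u_k)$ has a further subsequence converging in $X$. If $u_{k_n}\to u$ in $X$, then $u_{k_n+i}\to u$ in $X$ for every $i\in\mathbb N$.*
* **(IV)** *$\operatorname{dist}_X(u_k,\mathcal U)\to0$.*
* **(V)** *$\alpha_k\to\alpha^*$ and $\beta(\alpha_k)\to\alpha^*$.*
* **(VI)** *$\mathcal U$ is connected, so it is a single point or has no isolated points. If $R^*$ is simple, the whole sequence $(u_k)$ converges in $X$.*

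### Previous work

Inverse iteration for the first eigenvalue was analysed by Biezuner, Ercole and Martins [BEM] and by Hynd and Lindgren [HL], among others. The theorem above is due to Bobkov and Galimov [BG, Theorems 3.1 and 3.2]. They also assume $u_0\in L^\infty$, and they state (VI) without connectedness. Theirs is the only proof I know, although I have not been able to search the later literature.

### What is new

The simplification comes from two observations.

1. The iterates need not be shown to have zero sets of measure zero. It suffices that no nonzero Sobolev function lives on the zero set. A single test function shows that $T$ preserves this property, and the property makes $R^\pm$ continuous (Lemma 2).
2. When the two parts of an eigenfunction are rescaled, the residual in the eigenvalue equation is proportional to the difference of the weights (Lemma 3).

| Step | Used in [BG] | Used here |
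|---|---|---|
| $\alpha_k$ exists | $L^\infty$ and $C^1$ regularity, Lou's critical-set theorem [L], comparison, Faber–Krahn | Lemma 2 |
| $R^*$ is higher and limits change sign | Minimax formula for $\lambda_2$ and the gap $\lambda_2>\lambda_1$ | Lemmas 2 and 3 |
| $\alpha_k\to\alpha^*$ | A nodal-domain lemma of Drábek and Robinson [DR] | Lemma 3 |
| Iterates neither blow up nor vanish | Three lemmas of a priori estimates | No separate argument |

Sections 2–4 prove the Theorem. Section 5, which that proof does not use, treats the remaining equality clause of [BG, Theorem 3.1]. It also removes the hypothesis on the zero set of $u_0$, answering a question in [BG].

## 2. Standard tools

We use four textbook facts, all of which [BG] also uses. For (S2), see [HKM, Chapter 1]. The appendix recalls the short proofs of (S3) and (S4).

* **(S1)** $X$ is uniformly convex, hence reflexive, and embeds compactly in $L^p$.
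* **(S2)** The maps $v\mapsto v^\pm$ are continuous from $X$ to $X$, and $\nabla v^\pm=\pm\mathbf 1_{\{\pm v>0\}}\nabla v$. In particular, $\nabla v=0$ a.e. on $\{v=0\}$.
* **(S3)** $T:L^p\to X$ is well defined and continuous. Also $T(tf)=t\,Tf$ for real $t$, and $Tf\ne0$ if $f\neq0$.
* **(S4)** (Strong maximum principle.) If $f\ge0$ and $f\ne0$, then $Tf>0$ a.e. In particular, an eigenfunction that does not change sign is nonzero a.e.

By (S2), the numerator and denominator of $R$ split over the positive and negative parts. Hence, for balanced $v$,
$$R[av^+-bv^-]=R^\pm[v]=R[v]\qquad(a,b\ge0,\ a+b>0).\tag{2}$$

The next lemma is known; see [HL] and [BG].

**Lemma 1.** *If $0\ne f\in X$, then $R[Tf]\le R[f]$. If equality holds, $f$ is an eigenfunction.*

*Proof.* Let $v=Tf$. Testing (1) with $v$ and with $f$, and applying Hölder's inequality, gives
$$\|\nabla v\|^p=\int|f|^{p-2}fv\le\|f\|^{p-1}\|v\|,\qquad \|f\|^p\le\|\nabla v\|^{p-1}\|\nabla f\|.$$
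Therefore
$$\frac{\|\nabla v\|}{\|v\|}\le\frac{\|f\|^{p-1}}{\|\nabla v\|^{p-1}}\le\frac{\|\nabla f\|}{\|f\|}.$$
If $R[v]=R[f]$, the first Hölder inequality is an equality, so $v$ is a positive multiple of $f$. ∎

## 3. The iteration is well defined

Call $f\in L^p$ **full** if the only $w\in X$ with $wf=0$ a.e. is $w=0$. Fullness depends only on the zero set of $f$. Every function that is nonzero a.e. is full.

**Lemma 2.**

(a) *If $f$ is full, so is $Tf$.*

(b) *The maps $R^\pm:X\to(0,\infty]$ are continuous at every full $v\in X$.*

*Proof.* (a) Let $v=Tf$, and let $w\in X$ satisfy $wv=0$. Take $\phi\in C_c^\infty(\Omega)$. At almost every point $v=0$ or $\phi w=0$, so by (S2), at almost every point $\nabla v=0$ or $\nabla(\phi w)=0$. Testing (1) with $\phi w$ therefore gives
$$\int|f|^{p-2}fw\,\phi=0 .$$
Since $\phi$ is arbitrary, $fw=0$ a.e., and so $w=0$.

(b) By symmetry it suffices to treat $R^+$. Let $v_n\to v$ in $X$. If $v^+\ne0$, the claim follows from (S2).

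If $v^+=0$, we must show that $R^+[v_n]\to\infty$. Otherwise $w_n=v_n^+/\|v_n^+\|$ is defined and bounded in $X$ along a subsequence. By (S1), along a further subsequence, $w_n\to w$ and $v_n\to v$ in $L^p$ and a.e., where $w\in X$ and $\|w\|=1$. From $w_nv_n^-=0$ we get $wv=-wv^-=0$. This contradicts the fullness of $v$. ∎

**Existence of $\alpha_k$.** Suppose that $u_k$ is full and changes sign, as $u_0$ does. The path $v_\alpha=Ts_k(\alpha)$, $0\le\alpha\le1$, is continuous in $X$. Every $v_\alpha$ is full:

* If $\alpha$ and $\beta(\alpha)$ are both positive, then $s_k(\alpha)$ has the same zero set as $u_k$, and Lemma 2(a) applies.
* Otherwise exactly one of them vanishes. Then $s_k(\alpha)$ is nonzero and of one sign, and (S4) applies.

By Lemma 2(b), with $1/\infty=0$, the function
$$F(\alpha)=\frac1{R^+[v_\alpha]}-\frac1{R^-[v_\alpha]}$$
is continuous on $[0,1]$. Since $v_0<0<v_1$ a.e., we have $F(0)<0<F(1)$. Hence $F$ has a zero in $(0,1)$.

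At any zero the two quotients agree, and they are finite because $v_\alpha\ne0$. So $\alpha_k$ exists. For every choice of it, $u_{k+1}$ is full and changes sign, and the induction continues.

## 4. Convergence

**Lemma 3.** *Let $g$ be a sign-changing eigenfunction with eigenvalue $\lambda$. Then $\lambda>\lambda_1$. Moreover, if $a,b\ge0$ and $a^qg^+-b^qg^-$ is an eigenfunction with eigenvalue $\lambda$, then $a=b$.*

*Proof.* Put $E(z)=-\Delta_pz-\lambda|z|^{p-2}z\in X^*$. The nonzero function $g^+\geq0$ vanishes on a set of positive measure, so $E(g^+)\ne0$ by (S4).

Testing $E(g)=0$ with $g^+$ gives $R[g^+]=\lambda$. If $\lambda=\lambda_1$, then $g^+$ minimises $R$, and its Euler–Lagrange equation is $E(g^+)=0$. Hence $\lambda>\lambda_1$.

By (S2), $E(a^qg^+-b^qg^-)=aE(g^+)-bE(g^-)$ for all $a,b\ge 0$. Taking $a=b=1$ shows that $E(g^-)=E(g^+)$. Thus
$$E(a^qg^+-b^qg^-)=(a-b)\,E(g^+),$$
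which vanishes only if $a=b$. ∎

We now finish the proof of the Theorem. For $k\ge1$ the iterate $u_k$ is balanced, so Lemma 1 and (2) give
$$R[u_{k+1}]\le R[f_k]=R[u_k]=R^\pm[u_k].\tag{3}$$
Hence $R[u_k]$ decreases to some $R^*>0$. Let $\mathcal E$ be the set of sign-changing eigenfunctions $g$ with eigenvalue $R^*$ and $\|g\|=1$.

**Step 1.** *Every subsequence of indices has a further subsequence along which, for some $g\in\mathcal E$,*
$$\tilde f_k\to g\ \text{ in }L^p,\qquad \tilde u_{k+1}\to g\ \text{ in }X.$$

By (3), $\|\nabla\tilde f_k\|^p\to R^*$. So along a further subsequence, $\tilde f_k\to g$ weakly in $X$ and strongly in $L^p$, with $\|g\|=1$ and $R[g]\le R^*$. Then $T\tilde f_k\to Tg\neq0$ in $X$. Since $T\tilde f_k$ is a positive multiple of $u_{k+1}$,
$$R[Tg]=R^*\ge R[g].$$
By Lemma 1, $g$ is an eigenfunction with eigenvalue $R^*$. Normalising the convergence $T\tilde f_k\to(R^*)^{-q}g$ gives $\tilde u_{k+1}\to g$ in $X$.

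Suppose $g$ does not change sign. Then it is full by (S4), so Lemma 2(b) and (3) give $R^+[g]=R^-[g]=R^*<\infty$. This means that $g$ does change sign, a contradiction. Hence $g\in\mathcal E$.

In particular, $R^*$ is a higher eigenvalue by Lemma 3. This proves (I), and also $\lambda_2\le R^*\le R[u_k]$ for $k\ge1$.

**Step 2.** *Put $c=(\alpha^*/R^*)^q>0$. Then*
$$\alpha_k\to\alpha^*\qquad\text{and}\qquad u_{k+1}-c\,\tilde u_k\to0\ \text{ in }X.\tag{4}$$

It suffices to show that every subsequence has a further subsequence along which (4) holds. By Step 1, applied to the indices $k-1$, we may assume that $\tilde u_k\to g\in\mathcal E$ in $X$. We may also assume that $\alpha_k\to a\in[0,1]$. Then
$$f_k\to f:=a^qg^+-\beta(a)^qg^-\quad\text{in }L^p .$$
Here $f\ne0$, because $g$ changes sign and $a,\beta(a)$ are not both zero. So $\tilde f_k\to\tilde f$ in $L^p$, and Step 1 shows that $\tilde f\in\mathcal E$.

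Lemma 3 now gives $a=\beta(a)$. Thus $a=\alpha^*$ and $f=(\alpha^*)^qg$. Consequently $u_{k+1}=Tf_k\to Tf=cg$ in $X$. This proves (4), and (V) follows by continuity of $\beta$.

**Step 3: the remaining assertions.** By (4), $\|u_k\|\to c$. Together with Step 1, this shows that $(u_k)$ is relatively compact in $X$ and that $\varnothing\ne\mathcal U\subset c\,\mathcal E$. This gives (II), (IV) and the first part of (III).

Since $(\tilde u_k)_{k\ge1}$ is bounded in $X$,
$$u_{k+1}-u_k=(u_{k+1}-c\,\tilde u_k)+(c-\|u_k\|)\,\tilde u_k\to0\quad\text{in }X.$$
This gives the second part of (III).

For (VI) we use Ostrowski's classical argument [O]. Suppose the compact set $\mathcal U$ splits into two nonempty compact sets at distance $3\delta>0$. For all large $k$, both $\operatorname{dist}_X(u_k,\mathcal U)$ and $\|\nabla(u_{k+1}-u_k)\|$ are less than $\delta$. The sequence therefore eventually stays within $\delta$ of one of the two sets. The other set then contains no limit point, a contradiction. So $\mathcal U$ is connected.

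If $R^*$ is simple, then $c\,\mathcal E$ has two points. Hence $\mathcal U$ is a single point, and $(u_k)$ converges to it by (IV). The Theorem is proved. ∎

## 5. Two complements

### 5.1. The equality case

Theorem 3.1 of [BG] also contains the following clause. The argument given there identifies when the source $f_k$, rather than the iterate $u_k$, is an eigenfunction. We supply the passage between the two.

**Proposition 4.** *For $k\ge1$, $R[u_{k+1}]=R[u_k]$ if and only if $u_k$ is an eigenfunction.*

*Proof.* Write $u=u_k$, $v=u_{k+1}$, $\lambda=R[u]$ and $f_k=au^+-bu^-$. Since $v$ changes sign, (S4) gives $a,b>0$.

*Suppose that $u$ is an eigenfunction.* By symmetry, assume $a\ge b$, so that $f_k=\max(au,bu)$. The map $T$ preserves order: if $f\le g$, test the difference of their equations with $(Tf-Tg)^+$. Hence
$$v\ge\max\big(T(au),T(bu)\big)=\lambda^{-q}f_k .$$
So $f_k\le\lambda^qv<0$ on $\{v<0\}$, and testing (1) with $-v^-$ gives $\|\nabla v^-\|^p\ge\lambda\|v^-\|^p$. Thus $R[v]=R^-[v]\ge\lambda$, and (3) gives equality.

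*Suppose that $R[v]=\lambda$.* By Lemma 1, $f_k$ is an eigenfunction with eigenvalue $\lambda$. Also $-\Delta_pu=h$, where $h=|f_{k-1}|^{p-2}f_{k-1}$. Testing both equations with $\phi u^\pm$, for $\phi\in C_c^\infty(\Omega)$, shows that $h=\lambda|u|^{p-2}u$ a.e. on $\{u\ne0\}$.

It remains to prove that $h=0$ a.e. on $\{u=0\}$. We use an idea of de Figueiredo and Gossez [FG]. Let $x\in\Omega$ be a density point of $\{u=0\}$ and a Lebesgue point of $h$. Put $B_r=B(x,r)$ and $m(r)=\|u\|_{L^p(B_r)}$. For small $r$, take $\eta\in C_c^\infty(B_{2r})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le2/r$.

Since $hu=\lambda|u|^p$, testing with $\eta^pu$ and using Young's inequality gives
$$\|\eta\nabla u\|\le C\,m(2r)/r.\tag{5}$$
Apply Sobolev's inequality in the form $\|z\|\le C|\{z\ne0\}|^{1/D}\|\nabla z\|$ to $z=\eta u$. As $r\to0$, we obtain
$$m(r)\le C\,r^{-1}\,|B_{2r}\cap\{u\ne0\}|^{1/D}\,m(2r)=o(1)\,m(2r).$$
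Iterating gives $m(r)=O(r^N)$ for every $N$. By (5), the same holds for $\|\nabla u\|_{L^p(B_r)}$. Therefore
$$\Big|\int h\eta\Big|\le\|\nabla u\|_{L^p(B_{2r})}^{p-1}\|\nabla\eta\|=o(r^D).$$
But $\int h\eta=h(x)\int\eta+o(r^D)$ and $\int\eta\ge|B_r|$. Hence $h(x)=0$. ∎

### 5.2. The zero set of $u_0$ is irrelevant

Remark 3.5 of [BG] asks whether the condition $|\{u_0=0\}|=0$ is needed.

**Proposition 5.** *The Theorem and Proposition 4 hold for every sign-changing $u_0\in L^p(\Omega)$.*

*Proof.* Fullness of $u_k$ was used only to show that $F$ is continuous at points where $\alpha,\beta(\alpha)>0$. Suppose that at such a point, say, $R^+[v_{t_n}]\not\to R^+[v_\alpha]$ for some $t_n\to\alpha$.

By the proof of Lemma 2(b), along a subsequence $w_n=v_{t_n}^+/\|v_{t_n}^+\|$ is bounded in $X$. It converges in $L^p$ and a.e. to some $0\le w\in X$ with $\|w\|=1$ and $wv_\alpha=0$. The proof of Lemma 2(a) then gives $wu_k=0$.

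Thus $\psi_n=\min(w_n,2w)\in X$ vanishes wherever $u_k\neq0$ or $v_{t_n}\le0$. Testing the equation of $v_{t_n}$ with it gives $\int|\nabla w_n|^{p-2}\nabla w_n\cdot\nabla\psi_n=0$. With $A_n=\{w_n>2w\}$, this yields
$$\int_{\Omega\setminus A_n}|\nabla w_n|^p\le2\,\|\nabla w_n\|^{p-1}\,\|\mathbf 1_{A_n}\nabla w\|.$$
The last factor tends to $0$ by dominated convergence, since $\mathbf 1_{A_n}\to0$ a.e. on $\{w>0\}$ and $\nabla w=0$ a.e. on $\{w=0\}$. Hence
$$\nabla\psi_n=\mathbf 1_{\Omega\setminus A_n}\nabla w_n+2\,\mathbf 1_{A_n}\nabla w\to0\quad\text{in }L^p.$$
So $\psi_n\to0$ in $X$. This contradicts $\psi_n\to w\ne0$ in $L^p$. ∎

## Appendix. The classical proofs of (S3) and (S4)

**(S3).** Put $h=|f|^{p-2}f\in L^{p'}$, where $p'=p/(p-1)$. Equation (1) characterises the unique minimiser $v$ of the coercive, strictly convex functional $J(z)=\frac1p\|\nabla z\|^p-\int hz$. Homogeneity and nonvanishing are clear from (1).

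If $f_n\to f$ in $L^p$, then $h_n=|f_n|^{p-2}f_n\to h$ in $L^{p'}$. So $v_n=Tf_n$ is a bounded minimising sequence for $J$, and therefore converges weakly to $v$. Moreover,
$$\|\nabla v_n\|^p=\int h_nv_n\to\int hv=\|\nabla v\|^p .$$
Uniform convexity gives strong convergence.

**(S4).** Testing (1) with $v^-$ shows that $v=Tf\ge0$. Put $\ell_\varepsilon=\log(1+v/\varepsilon)$. For $0\le\eta\in C_c^\infty(\Omega)$, testing with $\eta^p(v+\varepsilon)^{1-p}$ and applying Hölder's inequality gives Moser's logarithmic estimate
$$\|\eta\nabla\ell_\varepsilon\|\le p'\,\|\nabla\eta\| .$$
Suppose $v$ vanishes on a subset of positive measure of a ball $B\Subset\Omega$. Poincaré's inequality for functions vanishing on that subset bounds $\ell_\varepsilon$ in $L^p(B)$ as $\varepsilon\to0$. This forces $v=0$ a.e. in $B$.

So in each ball $B\Subset\Omega$, either $v=0$ a.e. or $v>0$ a.e. Since $\Omega$ is connected and $v\ne0$, we conclude that $v>0$ a.e.

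## References

* **[BEM]** R. J. Biezuner, G. Ercole, E. M. Martins, *Computing the first eigenvalue of the $p$-Laplacian via the inverse power method*, J. Funct. Anal. 257 (2009), 243–270.
* **[BG]** V. Bobkov, T. Galimov, *Inverse iteration method for higher eigenvalues of the $p$-Laplacian*, arXiv:2504.12836 (2025).
* **[DR]** P. Drábek, S. B. Robinson, *On the generalization of the Courant nodal domain theorem*, J. Differential Equations 181 (2002), 58–71.
* **[FG]** D. G. de Figueiredo, J.-P. Gossez, *Strict monotonicity of eigenvalues and unique continuation*, Comm. Partial Differential Equations 17 (1992), 339–346.
* **[HKM]** J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Dover, 2006.
* **[HL]** R. Hynd, E. Lindgren, *Inverse iteration for $p$-ground states*, Proc. Amer. Math. Soc. 144 (2016), 2121–2131.
* **[L]** H. Lou, *On singular sets of local solutions to $p$-Laplace equations*, Chinese Ann. Math. Ser. B 29 (2008), 521–530.
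* **[O]** A. M. Ostrowski, *Solution of Equations and Systems of Equations*, 2nd ed., Academic Press, 1966.
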